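\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aloc}{\mathcal{A}_{\mathrm{loc}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ploc}{\mathcal{P}_{\mathrm{loc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\begin{document}
\title[Lipschitz, analytic approximation]{Analytic approximation implies Lipschitz, analytic approximation on separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a separable Banach space admits a real analytic separating function, then its Lipschitz functions are uniform limits of analytic functions with almost the same Lipschitz constant, and Whitney's fine $C^{1}$ approximation theorem holds on it. The hypothesis is necessary, and it includes no bound on derivatives or radii of convergence. By the same method, a separable space with a $C^{k}$-smooth bump function has one with any prescribed modulus of continuity weaker than Lipschitz.
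\end{abstract}
\maketitle

\section{Introduction}

\subsection{History of the Problem}

Whitney \cite{W} proved that a $C^{1}$ function on an open subset of $\R^{n}$ can be finely approximated, together with its derivative, by real analytic functions. In infinite dimensions, Kurzweil \cite{K} obtained analytic approximation of continuous functions on separable Banach spaces with a separating polynomial. Such a polynomial is not necessary. Fry \cite{F1} approximated uniformly continuous functions on $c_{0}$, and Cepedello Boiso and H\'ajek \cite{CH} did so on all separable spaces with \textit{property (K)}, that is, with an analytic separating function whose radii of convergence are bounded below. Recently Wang \cite{Wa} extended the latter result to continuous functions, and removed separability from Kurzweil's theorem.

Control of the derivative has required stronger hypotheses. Fry and Keener \cite{FK} produced Lipschitz, analytic approximations on bounded subsets of separable spaces with a separating polynomial. Azagra, Fry and Keener \cite{AFK1} did this on the whole space, increasing Lipschitz constants by at most a fixed factor, which in Hilbert space can be taken close to $1$. Their proof also applies when there is a separating function with a Lipschitz holomorphic extension to a strip of uniform width. Analytic approximation in the $C^{1}$ sense was begun in \cite{AFK2} and carried to the fine topology in \cite{Wa}, again in the presence of a separating polynomial.

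The $C^{k}$ theory has a similar gap. A $C^{k}$ bump function on a separable space suffices for approximating continuous functions (see \cite{DGZ}), but the theorems on Lipschitz approximation in \cite{F2}, \cite{AFM} and \cite{HJ2} start from a \textit{Lipschitz} $C^{k}$ bump. In both theories, then, one assumes a single separating function with a controlled derivative, and transfers that control to other functions.

The purpose of this article is to construct such a function from one that has no control at all. In the analytic case this determines exactly the separable spaces on which Lipschitz approximation is possible.

\begin{theorem}\label{main}
For a separable, real Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ admits an analytic separating function.
\item[(ii)] $X$ admits a bump function which is locally a uniform limit of polynomials.
\item[(iii)] $X^{\ast}$ is separable, and for every open $U\subset X$, every $f\in C^{1}(U)$ and every continuous $\varepsilon:U\to(0,\infty)$, there is an analytic function $g$ on $U$ with $|f-g|+\|f'-g'\|<\varepsilon$.
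\item[(iv)] For every Lipschitz function $f$ on $X$ and every $\varepsilon>0$, there is an analytic function $g$ on $X$ with $|f-g|<\varepsilon$ and $\Lip(g)\leq\Lip(f)+\varepsilon$.
\end{enumerate}
\end{theorem}

Condition (i) holds as soon as the norm is within bounded distance of an analytic function. So whenever the conclusion of Kurzweil's theorem holds on a separable space, its Lipschitz and $C^{1}$ forms hold as well. In particular the theorem applies to all spaces with property (K). By (ii), it also applies to all separable spaces with a continuous bump that depends locally on finitely many coordinates (LFC).

For smooth bumps we obtain the following.

\begin{theorem}\label{smooth}
Let $X$ be a separable, real Banach space, and $1\leq k\leq\infty$.
\begin{enumerate}
\item[(i)] Let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\to0$. If $X$ admits a $C^{k}$ bump, then it admits a $C^{k}$ bump $\beta$ with $|\beta(x)-\beta(y)|\leq\omega(\|x-y\|)$ for all $x,y$.
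\item[(ii)] $X$ admits a Lipschitz $C^{k}$ bump if and only if it admits a bump which is locally a uniform limit of functions in $C^{k}(X)$ that are Lipschitz on bounded sets.
\item[(iii)] If $X$ admits a continuous LFC bump, then it admits a Lipschitz, $C^{\infty}$-smooth LFC bump.
\end{enumerate}
\end{theorem}

Part (iii) was proved by H\'ajek and Johanis \cite{HJ1} for spaces with a Schauder basis and without the Lipschitz conclusion. We do not know whether $\omega(t)=t$ is allowed in (i) for $k\geq2$.

\subsection{Basic Definitions}

Throughout, $X$ is a separable real Banach space, functions are real-valued, and $B_{r}(x)$ is an open ball. Polynomials are continuous. A function is \textit{analytic} if near each point it is the sum of a uniformly convergent power series. A tilde marks the complexification $\widetilde{X}$ and holomorphic extensions to it.

A function $d$ on $X$ is \textit{separating} if $d(0)<\inf\{d(x):\|x\|=1\}$. A \textit{bump} is a function with bounded, non-empty support. A \textit{wall} is a function $b:X\to[0,1]$ which vanishes near $0$ and equals $1$ outside $B_{1}(0)$. A \textit{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A modulus is subadditive, and $\omega(t)/t$ is non-increasing.

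We call $\A\subset C^{1}(X)$ a \textit{smooth class} if it contains $X^{\ast}$ and is closed under the operations
\[
(f_{1},\dots,f_{m})\mapsto G(f_{1},\dots,f_{m}),\qquad f\mapsto f(a\,\cdot+\,c),
\]
where $G\in C^{\infty}(\R^{m})$, $a>0$ and $c\in X$. For $U$ open, $\Aloc(U)$ consists of the functions on $U$ which agree near each point with a member of $\A$. The main example is the class $\Pol$ of $C^{\infty}$ functions of finitely many polynomials. Its members are Lipschitz on bounded sets, although those of $\Ploc(X)$ need not be.

Section 2 adapts some known techniques to this setting. The construction of the Lipschitz wall, and the proofs of the theorems, are in Section 3.

\section{Preliminary Results}

\subsection{Radii and partitions of unity}\label{radii}

A property of balls is \textit{local} if it holds for all sufficiently small balls about any given point, and passes from $B_{t}(x)$ to $B_{t'}(x')$ whenever $\|x-x'\|+t'\leq t$. Its \textit{radius} at $x$ is the supremum of those $t\leq1$ for which $B_{t}(x)$ has the property. This is a positive, $1$-Lipschitz function of $x$.

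Let $b\in\Aloc(X)$ be a wall, vanishing on an open neighbourhood $O$ of $0$. Suppose that a ball $B_{t(x)}(x)\subset U$ is given for each $x$ in an open set $U$. Choose $x_{j}\in U$ so that, with $t_{j}=t(x_{j})$, the sets $x_{j}+t_{j}O$ cover $U$. Put $\kappa_{0}=0$ and
\begin{equation}\label{partition}
\kappa_{j}(x)=1-\prod_{i\leq j}b\Big(\frac{x-x_{i}}{t_{i}}\Big),\qquad\chi_{j}=\kappa_{j}-\kappa_{j-1}.
\end{equation}
The functions $\chi_{j}\in\Aloc(X)$ form a locally finite partition of unity on $U$, and $\chi_{j}$ and $\chi_{j}'$ vanish outside $B_{t_{j}}(x_{j})$. If $b$ is Lipschitz, so is each $\kappa_{j}$ and each $\chi_{j}$.

\subsection{Stationary sequences}

Let $\A$ be a smooth class. A \textit{halo} of a point $x$ is a pair $(V,r)$, where $r>0$ and $V$ is an open neighbourhood of $x$ in the weakest topology making the members of $\A$ continuous. We say that $u\in\A$ \textit{vanishes on the halo} if there is a finite set $\Lambda$ of norm-one functionals such that
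\[
u=0\quad\text{on}\quad\{y\in V:|\ell(y-x)|\leq r\text{ for all }\ell\in\Lambda\}.
\]
Such functions form an ideal in $\A$, which grows when $V$ and $r$ shrink.

A sequence $(F_{n})$ in $\A$ is \textit{stationary on $U$} if each $x\in U$ has a halo on which $F_{n+1}-F_{n}$ vanishes for all large $n$. The set $\Lambda$ may depend on $n$. The sequence is then eventually constant on $V\cap B_{r}(x)$, so it has a limit in $\Aloc(U)$. Both operations in the definition of a smooth class preserve stationarity on $X$.

\begin{lemma}\label{stationary}
If some bump on $X$ is locally a uniform limit of members of $\A$, then some sequence stationary on $X$ converges to a wall. In particular, $\Aloc(X)$ contains a wall.
\end{lemma}

\begin{proof}
We may assume that the bump $d$ has $d(0)=1$ and vanishes outside $B_{1}(0)$. Let $10r(x)$ be the radius of the property that $d$ is a uniform limit of members of $\A$ on the ball. Take a dense sequence $(x_{n})$, and put $r_{n}=r(x_{n})$ and $B_{n}=B_{r_{n}}(x_{n})$. These balls cover $X$. Let $\varepsilon_{n}=2^{-n-4}$ and $\delta_{n}=4\sum_{i<n}\varepsilon_{i}$. Choose $P_{n}\in\A$ with $|P_{n}-d|<\varepsilon_{n}$ on $B_{5r_{n}}(x_{n})$.

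Call $i<n$ a neighbour of $n$ if $\|x_{n}-x_{i}\|\leq2r_{i}+r_{n}$. In that case $r_{n}\leq4r_{i}/3$, so $B_{n}\subset B_{5r_{i}}(x_{i})$ and $|P_{n}-P_{i}|<2\varepsilon_{i}$ on $B_{n}$. For every other $i<n$ there is a norm-one functional $\ell_{in}$ with $\inf_{y\in B_{n}}\ell_{in}(y-x_{i})>2r_{i}$. Hence there is $\theta_{n}\in\A$, equal to $1$ on $B_{n}$, such that $\theta_{n}(y)\neq0$ implies
\[
|P_{n}(y)-P_{i}(y)|<3\varepsilon_{i}\ \text{ for neighbours }i,\qquad\ell_{in}(y-x_{i})>2r_{i}\ \text{ for the other }i<n.
\]
Take $h_{n}\in C^{\infty}(\R)$ vanishing on $[-\delta_{n},\delta_{n}]$, with $|t-h_{n}(t)|<\delta_{n}+\varepsilon_{n}$ for all $t$. Define $F_{0}=0$ and
\[
F_{n}=F_{n-1}+\theta_{n}\,h_{n}(P_{n}-F_{n-1}).
\]
The set $V_{n}=\{|F_{n}-P_{n}|<\delta_{n}+\varepsilon_{n}\}$ contains $B_{n}$.

Let $x\in B_{i}$ and $n>i$. Suppose that $y\in V_{i}$, that $F_{n-1}(y)=F_{i}(y)$, and that $|\ell_{in}(y-x)|\leq r_{i}$ if $\ell_{in}$ is defined. If $\theta_{n}(y)\neq0$, then $i$ is a neighbour of $n$, and
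\[
|P_{n}(y)-F_{n-1}(y)|<3\varepsilon_{i}+\delta_{i}+\varepsilon_{i}\leq\delta_{n}.
\]
So $F_{n}(y)=F_{i}(y)$ in any case. By induction, $F_{n}-F_{i}$ vanishes on the halo $(V_{i},r_{i})$ of $x$ for all $n>i$. Thus $(F_{n})$ is stationary, and its limit $F$ satisfies $|F-d|\leq\delta_{i}+2\varepsilon_{i}\leq1/4$ on each $B_{i}$. It remains to compose with a smooth function $\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$.
\end{proof}

\subsection{Polynomials}

The next lemma uses Gaussian convolution with decreasing weights, an idea of Kurzweil \cite{K}. Here $\A=\Pol$.

\begin{lemma}\label{gauss}
Let a halo be given for each point of an open set $U$. Then there are points $x_{i}\in U$, and open sets $W_{i}\subset\widetilde{X}$ covering $U$, with the following property. Suppose $u\in\Pol$ vanishes on the halo of $x_{i}$ for each $i$ in a finite set $I$. Then for every ball $S\subset X$ and $\eta>0$ there is $v\in\Pol$, with an entire extension $\widetilde{v}$, such that
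\[
|u-v|+\|u'-v'\|<\eta\ \text{ on }S,\qquad|\widetilde{v}|<\eta\ \text{ on }\bigcup_{i\in I}W_{i}.
\]
\end{lemma}

\begin{proof}
Let $(V,r)$ be the halo of $x$. There is a polynomial map $P_{x}$ into a Euclidean space with $P_{x}(x)=0$ and $\{|P_{x}|<1\}\subset V$. For $\|\ell\|=1$ put $\Psi_{x,\ell}=(P_{x},\ell(\cdot-x)/r)$. Let $D_{x}$ be a ball about $x$ on which $|\Psi_{x,\ell}|\leq1/8$ for all $\ell$. Choose $(x_{i})$ so that the balls $D_{i}=D_{x_{i}}$ cover $U$, and write $\Psi_{i,\ell}$ for $\Psi_{x_{i},\ell}$.

Take $a_{i}>0$ so that $\sqrt{a_{i}}\,\widetilde{\Psi}_{i,\ell}$ is $2^{-i}$-Lipschitz on $\{z\in\widetilde{X}:\|z\|\leq i\}$ for all $\ell$. Then for each $j$ there is $\delta_{j}>0$ such that
\begin{equation}\label{imag}
\sum_{i}a_{i}\,|\widetilde{\Psi}_{i,\ell_{i}}(y+z)-\Psi_{i,\ell_{i}}(y)|^{2}\leq a_{j}/64
\end{equation}
for all $y\in D_{j}$, all $z\in\widetilde{X}$ with $\|z\|<\delta_{j}$, and all choices of $(\ell_{i})$. Let $W_{j}$ be the set of these points $y+z$.

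Now let $u$ be given. For each $i\in I$ there is a finite set $\Lambda_{i}$ such that, wherever $u\neq0$, we have $|\Psi_{i,\ell}|\geq1$ for some $\ell\in\Lambda_{i}$. Let $\theta$ be smooth, with $\theta(t)=0$ for $t\leq1/2$ and $\theta(t)=1$ for $t\geq1$. Then
\[
u=u\prod_{i\in I}\Big(1-\prod_{\ell\in\Lambda_{i}}\big(1-\theta(|\Psi_{i,\ell}|)\big)\Big).
\]
On expanding, $u$ becomes a finite sum of terms $w\prod_{i\in I}\theta(|\Psi_{i}|)$, where $w\in\Pol$ and $\Psi_{i}=\Psi_{i,\ell_{i}}$. It suffices to treat one such term. On $S$ it equals $G((\Psi_{i})_{i\in I},P)$, where $P$ is a polynomial map and $G(\xi,\pi)$ is smooth, with compact support on which $|\xi_{i}|\geq1/2$ for all $i\in I$.

Choose $a>0$ with $a|\widetilde{P}|^{2}\leq a_{j}/64$ on $W_{j}$ for all $j\in I$. Let $q(\xi,\pi)=\sum_{i\in I}a_{i}|\xi_{i}|^{2}+a|\pi|^{2}$, and let $G_{s}$ be the convolution of $G$ with the probability density proportional to $e^{-sq}$. Then $G_{s}$ is entire, and $G_{s}\to G$ uniformly with first derivatives as $s\to\infty$. So $v=G_{s}((\Psi_{i}),P)$ satisfies the first estimate for large $s$.

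On $W_{j}$, $j\in I$, we have $|\widetilde{\Psi}_{j}|\leq1/4$ by \eqref{imag}. The same inequality bounds the imaginary parts, and so for $(\xi,\pi)$ in the support of $G$,
\[
\operatorname{Re}\widetilde{q}\big((\widetilde{\Psi}_{i}-\xi_{i})_{i\in I},\widetilde{P}-\pi\big)\geq\frac{a_{j}}{16}-\frac{a_{j}}{64}-\frac{a_{j}}{64}=\frac{a_{j}}{32}.
\]
Hence $|\widetilde{v}|\leq Cs^{N/2}e^{-sa_{j}/32}$ on $W_{j}$, where $N$ is the number of variables of $G$. This tends to $0$.
\end{proof}

\subsection{Approximation from a Lipschitz wall}

The first lemma below is a version of the sup-partition method of \cite{F2} and \cite{HJ2}. The second is the gluing argument of Moulis \cite{M}. We give the proofs because the approximations have to lie in $\Aloc$.

\begin{lemma}\label{cones}
Let $C\geq1$. Suppose that for every $\theta>0$ there is a $C$-Lipschitz $N\in\Aloc(X)$ with $N(0)=0$ and $N\geq\|\cdot\|-\theta$. Then for $0<\eta\leq1$, every $1$-Lipschitz function $f$ on $X$ is a uniform limit of $(1+\eta)C$-Lipschitz members of $\Aloc(X)$.
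\end{lemma}

\begin{proof}
Fix $\theta$ and $N$, put $A=10C\theta/\eta$, and let $(x_{j})$ be dense. Define
\[
u_{j}=f(x_{j})+(1+\eta)N(\cdot-x_{j}),\qquad l_{j}=f(x_{j})-(1+\eta)N(\cdot-x_{j})+A,
\]
and $g_{j}=\min\{l_{j},u_{1},\dots,u_{j-1}\}$. At a point at distance $s$ from $x_{j}$ we have
\[
\eta s-2\theta\leq u_{j}-f\leq3Cs,\qquad A-3Cs\leq l_{j}-f\leq A+2\theta.
\]
Given $x$, let $j$ be the first index with $u_{j}(x)\leq f(x)+\theta$. Then $s\leq3\theta/\eta$, so $g_{j}(x)\geq f(x)+\theta$. Hence $f+\theta\leq\sup_{j}g_{j}\leq f+A+2\theta$. Also, each point has a neighbourhood on which $u_{i}<f+\theta/2$ for some $i$, and so $g_{j}<f+\theta/2$ there for all $j>i$.

Add to the functions $u_{j}$ and $l_{j}$ independent random constants, with smooth densities supported in $[0,\theta/2]$. Let $g$ be the expectation of the resulting supremum. On the neighbourhood just described only $j\leq i$ contribute, so there $g$ is a $C^{\infty}$ function of $u_{1},l_{1},\dots,u_{i},l_{i}$. Finally, $g$ is $(1+\eta)C$-Lipschitz and $|g-f|\leq A+3\theta$, which tends to $0$ with $\theta$.
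\end{proof}

\begin{lemma}\label{moulis}
Suppose $\Aloc(X)$ contains a Lipschitz wall $b$. Then for every open $U$ and $f\in C^{1}(U)$ there is $g\in\Aloc(U)$ with $|f-g|+\|f'-g'\|\leq1$.
\end{lemma}

\begin{proof}
The sum $N(x)=\sum_{j\geq0}2^{j}b(2^{-j}x)$ is locally finite, and the number of terms that are not constant near a given point is bounded. So $N$ is $C$-Lipschitz for some $C\geq1$. Also $N(0)=0$ and $N\geq\|\cdot\|-1$. Thus Lemma \ref{cones} applies, with the functions $\theta N(\cdot/\theta)$.

Form the partition \eqref{partition} with balls on which $\|f'-f'(x_{j})\|\leq1/(6C)$. On the $j$th ball, $x\mapsto f(x)-f'(x_{j})x$ is $1/(6C)$-Lipschitz. Extend it to $X$ with the same constant, apply Lemma \ref{cones} with $\eta=1$, and add $f'(x_{j})$ back. This gives $g_{j}\in\Aloc(X)$ such that, on that ball,
\[
\|g_{j}'-f'\|\leq1/2,\qquad|g_{j}-f|\leq2^{-j-1}/(1+\Lip(\chi_{j})).
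\]
Put $g=\sum\chi_{j}g_{j}$, and differentiate the identity $g-f=\sum\chi_{j}(g_{j}-f)$.
\end{proof}

\section{Main Results}

Both theorems rest on the following result.

\begin{proposition}\label{key}
Let $\A$ be a smooth class such that $\Aloc(X)$ contains a wall $b$, and let $\omega$ be a modulus with $\omega(t)\geq t$. Assume one of the following.
\begin{enumerate}
\item[(A)] The members of $\A$ are Lipschitz on bounded sets, and $\omega(t)=t$.
\item[(B)] $\omega(t)/t\to\infty$ as $t\to0$.
\end{enumerate}
Then $\Aloc(X)$ contains a wall with modulus of continuity $C\omega$, for some constant $C$.
\end{proposition}

The new wall will be a function of the least cost of travelling from $0$ to $x$. A jump of length $t$ costs $\omega(t)$, which gives the modulus of continuity. A step inside a small ball costs nothing provided it nearly preserves finitely many members of $\A$, which after averaging gives smoothness. The difficulty is to show that one cannot travel far cheaply, since a tiny jump may cross $b$ where it is steep. We shall translate $b$ so as to offset the jumps, and prove that the translation needed at $x$ stays close to a compact set depending only on $x$. Finitely many translates of $b$ are then enough in each ball.

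\subsection{The maps $\Phi_{n}$}

Fix finite dimensional subspaces $\{0\}=E_{0}\subset E_{1}\subset\cdots$ whose union $E$ is dense in $X$, and let $d_{m}=\operatorname{dist}(\cdot,E_{m})$. For $\rho\geq0$ define the closed, bounded, convex set
\[
K(x,\rho)=\{J\in X:d_{m}(J)\leq1500\,(d_{m}(x)+\rho)\text{ for all }m\geq0\}.
\]
Since $d_{m}(x)\to0$, a sequence $J_{i}\in K(x,\rho_{i})$ with $\rho_{i}\to0$ is totally bounded, and its cluster points lie in $K(x,0)$. So $K(x,0)$ is compact, and each of its neighbourhoods contains $K(x,\rho)$ for small $\rho$.

Call $B_{\rho}(x)$ \textit{tame} if $b'$ is bounded on $B_{\rho}(x)-K(x,\rho)$, and there is a finite set $\Gamma\subset E$ of vectors of norm at most $1$ with the following property. For each $J\in K(x,\rho)$, the function $b(\cdot-J)$ agrees on $B_{\rho}(x)$ with some $\varphi\in\A$, and there are $L\geq0$ and $v\in\Gamma$ with $\|\varphi'\|\leq L$ and $\varphi'v\geq L-1$ on $B_{\rho}(x)$.

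This is a local property. It passes to smaller balls because $K(x',\rho')\subset K(x,\rho)$ when $\|x-x'\|+\rho'\leq\rho$. To see that small balls about $x$ are tame, cover $x-K(x,0)$ by finitely many open balls, on each of which $b$ agrees with a member of $\A$ and $b'$ is within $1/3$ of a fixed functional $\xi$. For each of them take $L=\|\xi\|+1/3$, and $v$ with $\xi(v)\geq\|\xi\|-1/3$. When $\rho$ is small, every ball $B_{\rho}(x-J)$ with $J\in K(x,\rho)$ lies in a member of this cover.

Let $\rho(x)$ be half the radius of tameness. Form the partition \eqref{partition} on $X$ with $t(x)=\rho(x)/8$, and regard it as a map $\chi=(\chi_{j}):X\to l_{1}$. If $\|\chi(y)-\chi(z)\|_{1}<2$, then some $\chi_{j}$ is positive at both points. As $\rho$ is $\frac12$-Lipschitz, it follows that
\begin{equation}\label{near}
\|\chi(y)-\chi(z)\|_{1}<2\quad\text{implies}\quad\|y-z\|<\rho(z)/3.
\end{equation}

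Call $B_{t}(x)$ \textit{fine} if $t\leq\rho(x)$, all but finitely many $\chi_{j}$ vanish on it, the others agree on it with members of $\A$, and
\begin{itemize}
\item in case (A), these members of $\A$ can be chosen to form a $t^{-1/2}$-Lipschitz map of all of $B_{4}(0)$ into $l_{1}$;
\item in case (B), $\chi$ is $\omega(t)/t$-Lipschitz on $B_{t}(x)$.
\end{itemize}
This too is a local property. Denote its radius by $1000\,r(x)$. Then $r$ is $10^{-3}$-Lipschitz, and $r\leq10^{-3}\rho<10^{-3}$.

Choose a dense sequence $(x_{n})$ in $E\cap B_{3}(0)$ with $x_{1}=0$, and put
\[
B_{n}=B_{r(x_{n})}(x_{n}),\qquad T_{n}=B_{\rho(x_{n})}(x_{n}),\qquad e_{n}=2^{-n}\min_{i\leq n}r(x_{i}).
\]
The balls $B_{n}$ cover $B_{3}(0)$ and lie in $B_{4}(0)$. Also $\sum_{i\geq n}e_{i}\leq2e_{n}<10^{-3}$. Choose $m(1)<m(2)<\cdots$ so that $E_{m(n)}$ contains $x_{n}$ and the set $\Gamma$ of the tame ball $T_{n}$. Let $K_{n}=K(x_{n},\rho(x_{n}))\cap E_{m(n)}$.

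Now choose finite lists $\Phi_{n}$ of members of $\A$, each extending the previous one, as follows.
\begin{enumerate}
\item[(a)] $\Phi_{n}$ includes norm-one functionals $\ell$ with $\max_{\ell}|\ell(w)|\geq\|w\|/2$ for all $w\in E_{m(n)}$.
\item[(b)] $\Phi_{n}$ includes the functions representing $\chi$ on the fine ball $B_{100r(x_{n})}(x_{n})$.
\item[(c)] For each $J\in K_{n}$ there are an entry $\varphi$ of $\Phi_{n}$, a number $L$, and $v\in E_{m(n)}$ with $\|v\|\leq1$, such that on $T_{n}$
\[
|\varphi-b(\cdot-J)|\leq e_{n},\qquad\|\varphi'\|\leq L,\qquad\varphi'v\geq L-1.
\]
\end{enumerate}
To obtain (c), apply tameness to the points of a sufficiently fine finite net in the compact set $K_{n}$, using that $b'$ is bounded on the convex set $T_{n}-K_{n}$.

We regard $\Phi_{n}$ as a map into a finite dimensional $l_{1}$ space. Let $Q_{n}$ be the open ball of radius $e_{n}/4$ about $0$ in that space, and let $Q=\prod_{n}Q_{n}$.

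\subsection{Walks}

A \textit{step of type $n$} is a triple $(n,a,z)$ with $a,z\in B_{n}$. A \textit{walk} is a sequence of steps $(n_{i},a_{i},z_{i})$, $0\leq i\leq p$, beginning with $(1,0,0)$. Its \textit{cost} is $\sum_{i<p}\omega(\|a_{i+1}-z_{i}\|)$. For $y=(y_{n})\in Q$, the walk is \textit{$y$-admissible} if
\[
y_{n}+\sum_{l\geq i,\ n_{l}=n}\big(\Phi_{n}(z_{l})-\Phi_{n}(a_{l})\big)\in Q_{n}\qquad\text{for all }n\text{ and }i.
\]

In this subsection and the next we fix a walk of cost at most $10^{-4}$ which is $y$-admissible for some $y$. Let $c_{i}$ and $r_{i}$ be the centre and radius of $B_{n_{i}}$, and put
\[
\tau(i,j)=\sum_{i\leq l<j}\|a_{l+1}-z_{l}\|,\qquad\Delta(i,j)=\|c_{i}-c_{j}\|+r_{i}+r_{j}.
\]
Thus $\tau(0,p)\leq10^{-4}$, and $\Delta(i,j)$ bounds the distance from any point of $B_{n_{i}}$ to any point of $B_{n_{j}}$.

Over any interval of indices, the increments of $\Phi_{n}$ along the steps of type $n$ have a sum of norm less than $e_{n}/2$. Summing over the types, we obtain
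\begin{equation}\label{conserve}
\Big\|\sum_{l\in I}\big(\Psi(z_{l})-\Psi(a_{l})\big)\Big\|_{1}\leq e_{n}
\end{equation}
whenever $I$ is an interval on which all types are at least $n$, and $\Psi$ is a sublist of $\Phi_{n}$. By (b), the same holds for $\Psi=\chi$.

\begin{lemma}\label{closing}
If $i<j$, and $n_{l}\geq n_{i}$ for $i<l<j$, then
\[
\Delta(i,j)\leq10\big(\tau(i,j)+\min\{r_{i},r_{j}\}+d_{m(n_{i})}(c_{j})\big).
\]
If also $n_{l}\geq n_{j}$ for $i<l<j$, the last term may be omitted.
\end{lemma}

\begin{proof}
Let $n=n_{i}$ in the first case, and $n=\max\{n_{i},n_{j}\}$ in the second. For the functionals in (a), \eqref{conserve} gives $|\ell(a_{j}-z_{i})|\leq\tau(i,j)+e_{n}$, and $e_{n}\leq r_{i}/2$. Every $w\in X$ satisfies $\|w\|\leq2\max_{\ell}|\ell(w)|+3d_{m(n)}(w)$. Taking $w=c_{j}-c_{i}$, we get
\[
\Delta(i,j)\leq2\tau(i,j)+4r_{i}+3r_{j}+3d_{m(n)}(c_{j}).
\]
Now use $|r_{i}-r_{j}|\leq10^{-3}\Delta(i,j)$. In the second case $c_{j}\in E_{m(n)}$.
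\end{proof}

An index $l$ in an interval $[k,i]$ is a \textit{record} of that interval if $n_{l}<n_{j}$ whenever $l<j\leq i$. In particular $i$ is a record. If $l<l'$ are consecutive records, then $l'$ is the last index of least type in $(l,i]$. Hence all types in $(l,l']$ are at least $n_{l'}>n_{l}$, and
\begin{equation}\label{consec}
\Delta(l,l')\leq10\big(\tau(l,l')+\min\{r_{l},r_{l'}\}\big).
\end{equation}

Between two records the walk may wander into regions where an entry of $\Phi_{n}$ is very steep. The next lemma shows that this does not affect its net change.

\begin{lemma}\label{excursion}
Let $k<k'$ be consecutive records of $[0,p]$ with $\tau(k,k')\leq r_{k}$, and let $n=n_{k}$. If an entry $\varphi$ of $\Phi_{n}$ is $L$-Lipschitz on $T_{n}$, then
\[
|\varphi(z_{k'})-\varphi(z_{k})|\leq(20L+1)\,\tau(k,k')+e_{n}.
\]
\end{lemma}

\begin{proof}
Put $k^{\ast}=k'$. For $k<i<k'$, let $i^{\ast}\leq k'$ be the first index after $i$ of type at most $n_{i}$. Note that $l<i<l^{\ast}$ implies $i^{\ast}\leq l^{\ast}$. Call $i\in[k,k')$ \textit{heavy} if $\tau(i,i^{\ast})>r_{i}$. Thus $k$ is not heavy. Put $i^{+}=i^{\ast}$ if $i$ is heavy, and $i^{+}=i+1$ otherwise. By Lemma \ref{closing} for heavy $i$, and trivially for the others,
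\begin{equation}\label{short}
\|a_{i^{+}}-z_{i}\|\leq20\,\tau(i,i^{+}).
\end{equation}

Call the indices $k,k^{+},k^{++},\dots,k'$ \textit{visited}. If $i$ is visited and $\Psi$ is $\varphi$ or $\chi$, then
\begin{equation}\label{tele}
\|\Psi(z_{i})-\Psi(z_{k})\|_{1}\leq\sum_{j<i\text{ visited}}\|\Psi(a_{j^{+}})-\Psi(z_{j})\|_{1}+e_{n}+\tau(k,k').
\end{equation}
Indeed, what remains to be estimated is the sum of $\Psi(z_{l})-\Psi(a_{l})$ over the visited $l\in(k,i]$. This is the sum over all of $(k,i]$, less the sums over $(j,j^{\ast})$ for heavy visited $j<i$. By \eqref{conserve}, the first has norm at most $e_{n}$, and each of the others has norm at most $e_{n_{j}}<r_{j}<\tau(j,j^{\ast})$.

Next, suppose $i$ is visited and $l<i$ is a record of $[k,i]$. We claim that $l$ is not heavy, so that
\begin{equation}\label{light}
\tau(l,i)\leq\tau(l,l^{\ast})\leq r_{l}.
\end{equation}
This is clear for $l=k$. Otherwise $l<i<l^{\ast}$. If $l$ were visited and heavy, $i$ would be skipped. If $l$ were not visited, then $j<l<j^{\ast}$ for some heavy visited $j$, so $l^{\ast}\leq j^{\ast}$ and again $i$ would be skipped. This proves the claim.

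We now show that $\|\chi(z_{i})-\chi(z_{k})\|_{1}<2$ for every visited $i$.

\textit{Case} (A). Let $l<l'$ be consecutive records of $[k,i]$. By \eqref{consec} and \eqref{light}, $z_{l}$ and $z_{l'}$ lie in $B_{100r_{l}}(c_{l})$. There $\chi$ is represented by a sublist of $\Phi_{n_{l}}$ which is $r_{l}^{-1/2}$-Lipschitz on $B_{4}(0)$, and this ball contains the whole walk. By \eqref{conserve} and \eqref{light},
\[
\|\chi(z_{l'})-\chi(z_{l})\|_{1}\leq\frac{\tau(l,l')}{\sqrt{r_{l}}}+e_{n_{l}}\leq2\Big(\sqrt{\tau(l,i)}-\sqrt{\tau(l',i)}\Big)+e_{n_{l}}.
\]
The records run from $k$ to $i$ and have distinct types. So these bounds add up to at most $2\sqrt{r_{k}}+10^{-3}<2$.

\textit{Case} (B). Let $j<i$ be visited, and put $t=\tau(j,j^{+})$. If $j$ is not heavy, let $l=j$. If $j$ is heavy, let $l$ be the record of $[k,j]$ preceding $j$. In both cases $l$ is not heavy and $j^{+}\leq l^{\ast}$, so $t\leq r_{l}$. By \eqref{consec}, \eqref{short} and \eqref{light}, $z_{j}$ and $a_{j^{+}}$ lie in $B_{100r_{l}}(c_{l})$. Hence
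\[
\|\chi(a_{j^{+}})-\chi(z_{j})\|_{1}\leq20\,t\,\omega(r_{l})/r_{l}\leq20\,\omega(t).
\]
By subadditivity, the sum in \eqref{tele} is at most $20$ times the cost of the walk. So the right side of \eqref{tele} is less than $2$.

It follows from \eqref{near} that $\|z_{i}-z_{k}\|<\rho(z_{k})/3$ for every visited $i$. Since $r_{k}\leq10^{-3}\rho(c_{k})$, this gives $\|z_{i}-c_{k}\|<\rho(c_{k})/2$, and then $r_{i}<\rho(c_{k})/100$. Thus $a_{i}$ and $z_{i}$ lie in $T_{n}$. The lemma now follows from \eqref{short} and \eqref{tele} with $\Psi=\varphi$.
\end{proof}

\subsection{The translations $J_{j}$}

The selection of blocks in the next proof is modelled on F. Riesz's rising sun lemma.

\begin{lemma}\label{bounded}
The walk satisfies $\|z_{p}\|<3/2$.
\end{lemma}

\begin{proof}
Only the records of $[0,p]$ are used here. We relabel them $0,1,\dots,q$, keeping the notation $n_{j},c_{j},r_{j},z_{j},\tau,\Delta$. Then $1=n_{0}<\dots<n_{q}$ and $c_{0}=0$, and $z_{q}$ is the end of the walk.

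Call $j\geq1$ \textit{free} if $20\,\tau(i,j)\leq\Delta(i,j)$ for all $i<j$. For free $j$, Lemma \ref{closing} and \eqref{consec} give
\begin{align}
\tau(i,j)&\leq\Delta(i,j)/20\leq r_{j}+d_{m(n_{i})}(c_{j})\qquad(i<j),\label{free1}\\
\tau(j-1,j)&\leq\Delta(j-1,j)/20\leq\min\{r_{j-1},r_{j}\}.\label{free2}
\end{align}
Working down from $q$, we divide $[0,q]$ into consecutive blocks of two kinds. A \textit{free block} is $[j-1,j]$ with $j$ free. A \textit{paid block} is $[i,j]$ with $\Delta(i,j)<20\,\tau(i,j)$. We call $0$ and the endpoints of the blocks \textit{nodes}. Put $w_{j}=z_{j}$ if the node $j$ lies between two free blocks, and $w_{j}=c_{j}$ at all other nodes.

A free block is \textit{exceptional} if one of its endpoints is $0$, $q$, or an endpoint of a paid block. The \textit{weight} of a block $[i,j]$ is $\Delta(i,j)$ if it is exceptional, and $20\,\tau(i,j)$ otherwise. By \eqref{free2}, the exceptional blocks next to a paid block $[i,j]$ have total weight at most $20(r_{i}+r_{j})\leq400\,\tau(i,j)$. Hence the total weight $S(i,j)$ of the blocks between two nodes $i\leq j$ satisfies
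\begin{equation}\label{weight}
S(i,j)\leq420\,\tau(i,j)+20(r_{i}+r_{j}).
\end{equation}
Here the last term accounts for the first and last blocks, if they are exceptional.

Starting from $J_{0}=0$, we shall construct vectors $J_{j}\in E_{m(n_{j})}$ at the nodes such that, for each block $[i,j]$ of weight $t$,
\begin{gather}
\|J_{j}-J_{i}\|\leq t,\qquad b(w_{j}-J_{j})\leq b(w_{i}-J_{i})+2t+3e_{n_{i}},\label{ind1}\\
J_{j}\in E_{m(n_{i})}\quad\text{or}\quad J_{j}-c_{j}\in E_{m(n_{i})}.\label{ind2}
\end{gather}
For a paid block take $J_{j}=J_{i}+c_{j}-c_{i}$. Then $w_{j}-J_{j}=w_{i}-J_{i}$, and both conditions hold.

Now let $[j-1,j]$ be a free block of weight $t$, and put $n=n_{j-1}$. We claim that $J_{j-1}\in K_{n}$. Since $J_{j-1}\in E_{m(n)}$, we need only estimate $d_{m}(J_{j-1})$ for $m<m(n)$. Let $i\leq j-1$ be the first node with $m(n_{i})>m$. By \eqref{ind2} for the block ending at $i$, or because $J_{0}=0$, we have $d_{m}(J_{i})\leq d_{m}(c_{i})$. Put $\delta=r_{j}+d_{m}(c_{j})$. By \eqref{free1} and \eqref{free2},
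\[
\tau(i,j)\leq\delta,\qquad d_{m}(c_{i})\leq21\delta,\qquad r_{i}\leq20\delta,\qquad r_{j-1}\leq20\delta.
\]
So \eqref{weight} gives
\[
d_{m}(J_{j-1})\leq d_{m}(J_{i})+S(i,j-1)\leq(21+420+800)\,\delta\leq1500\,\delta.
\]
Moreover $\delta\leq d_{m}(c_{j-1})+\Delta(j-1,j)\leq d_{m}(x_{n})+\rho(x_{n})$. This proves the claim.

Let $\varphi$, $L$ and $v$ be given by (c) for $J=J_{j-1}$, and put $J_{j}=J_{j-1}+tv$. By \eqref{free2}, the points $w_{j-1}$, $w_{j}$ and $w_{j}-tv$ are within $40r_{j-1}$ of $x_{n}$, so they lie in $T_{n}$. We have
\[
\varphi(w_{j})\leq\varphi(w_{j-1})+(L+1)t+e_{n}.
\]
For an exceptional block this holds because $\|w_{j}-w_{j-1}\|\leq t$, and otherwise it follows from Lemma \ref{excursion}. On the other hand, $\varphi(w_{j}-tv)\leq\varphi(w_{j})-(L-1)t$. The terms containing $L$ cancel, and we obtain
\[
b(w_{j}-J_{j})\leq\varphi(w_{j}-tv)+e_{n}\leq\varphi(w_{j-1})+2t+2e_{n}\leq b(w_{j-1}-J_{j-1})+2t+3e_{n}.
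\]
This completes the construction.

By \eqref{weight}, $S(0,q)<1/10$. Summing \eqref{ind1} over the blocks gives $\|J_{q}\|<1/10$ and $b(c_{q}-J_{q})<1$. As $b$ is a wall, $\|c_{q}-J_{q}\|<1$. Hence $\|z_{q}\|<3/2$.
\end{proof}

\subsection{The new wall}

Smoothness is obtained from an infinite product of convolutions, a familiar device in this subject (compare \cite{HJ2}).

\begin{proof}[Proof of Proposition \ref{key}]
For $x\in X$ and $y\in Q$, let $f(x,y)$ be the smaller of $1$ and the infimum of
\[
(\text{cost of the walk})+\omega(\|x-z_{p}\|)
\]
over all $y$-admissible walks. Then $f(\cdot,y)$ has modulus of continuity $\omega$, and $f(0,y)=0$. By Lemma \ref{bounded}, $f(x,y)\geq10^{-4}$ for $\|x\|\geq2$. A given walk is admissible for an open set of $y$, so $f(x,\cdot)$ is upper semicontinuous.

Suppose that $x,x'\in B_{n}$, that $y,y'\in Q$ differ only in the $n$th coordinate, and that $\Phi_{n}(x)+y_{n}=\Phi_{n}(x')+y_{n}'$. Appending the step $(n,x,x')$ to a $y$-admissible walk gives a $y'$-admissible walk, so $f(x',y')\leq f(x,y)$. By symmetry the two values are equal.

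Let $\sigma_{n}$ be a $C^{\infty}$ probability density with compact support in $Q_{n}$, let $\nu$ be the product of these measures, and put
\[
g(x)=\int_{Q}f(x,y)\,d\nu(y).
\]
For $x\in B_{n}$, integrate first over all coordinates other than $y_{n}$. By the preceding paragraph, the result has the form $H_{n}(\Phi_{n}(x)+y_{n})$. The bounded function $H_{n}$ is Borel on each open set $\Phi_{n}(x)+Q_{n}$, hence on their union, and we extend it by $0$. Then
\[
g(x)=\int H_{n}(\xi)\,\sigma_{n}(\xi-\Phi_{n}(x))\,d\xi\qquad(x\in B_{n}),
\]
which is a $C^{\infty}$ function of $\Phi_{n}(x)$. So $g\in\Aloc(B_{3}(0))$. Also $g$ has modulus $\omega$, $g(0)=0$, and $g(x)\geq10^{-4}$ for $\|x\|\geq2$. The required wall is $x\mapsto\theta(g(2x))$, where $\theta:\R\to[0,1]$ is smooth, vanishes near $0$, and equals $1$ on $[10^{-4},\infty)$.
\end{proof}

\subsection{Main Theorems}

It remains to pass from $\Ploc$ to analytic functions. We correct the errors successively, as Whitney does in \cite{W}. Analytic approximation of maps which factor locally through finitely many polynomials also plays a central role in \cite{Wa}.

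\begin{lemma}\label{analytic}
Suppose that some sequence in $\Pol$, stationary on $X$, converges to a wall, and that $\Ploc(X)$ contains a Lipschitz wall. Then for every open $U$ and $f\in\Ploc(U)$ there is an analytic function $g$ on $U$ with $|f-g|+\|f'-g'\|\leq1$.
\end{lemma}

\begin{proof}
Let $(b^{n})$ be stationary on $X$, with a wall $b$ as its limit. Compose all these functions with a smooth $\theta:\R\to[0,1]$ which vanishes near $0$ and has $\theta(1)=1$. After shrinking the halo, we may then assume that $b^{n}$ itself vanishes on a fixed halo $(V,r)$ of $0$ for all large $n$. It therefore vanishes on the halo $(V,r/2)$ of every point of $O=V\cap B_{r/2}(0)$.

Form \eqref{partition} with this $O$, and with balls on which $f$ agrees with functions $f_{j}\in\Pol$. Define $\kappa_{j}^{n}\in\Pol$ in the same way as $\kappa_{j}$, with $b^{n}$ in place of $b$. Given $x\in U$, one fixed factor of the product in \eqref{partition} vanishes on a halo of $x$ for all large $n$, and the finitely many earlier factors are stationary. So $x$ has a halo and an index $n_{0}$ such that, for $n\geq n_{0}$, the functions
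\begin{equation}\label{halos}
\kappa_{j}^{n+1}-\kappa_{j}^{n}\quad(j\geq0),\qquad1-\kappa_{j}^{n}\quad(j\geq n_{0})
\end{equation}
vanish on this halo. Put $F_{n}=\sum_{j\leq n}(\kappa_{j}^{n}-\kappa_{j-1}^{n})f_{j}$. Then $F_{n+1}-F_{n}$ vanishes on the same halo for $n\geq n_{0}$, and $F_{n}\to\sum\chi_{j}f_{j}=f$.

We have shown that every member of $\Ploc(U)$ is the limit of a stationary sequence. This applies, with $U=X$, to the Lipschitz wall. We may therefore repeat the construction with $b$ Lipschitz, so that each $\kappa_{j}$ is Lipschitz and has bounded support.

Apply Lemma \ref{gauss} to the halos in \eqref{halos}, obtaining the sets $W_{i}$. Define $u_{n},v_{n}\in\Pol$ inductively. First put
\begin{equation}\label{un}
u_{n}=F_{n}-\sum_{j<n}\big(v_{j}+\kappa_{j}^{n}(u_{j}-v_{j})\big).
\end{equation}
Then use Lemma \ref{gauss} to choose $v_{n}$ with two properties. The function $h_{n}=\kappa_{n}(u_{n}-v_{n})$ is to satisfy $|h_{n}|+\|h_{n}'\|<2^{-n}$ on $X$. Also $|\widetilde{v}_{n}|<2^{-n}$ on $W_{i}$, for each $i\leq n$ such that $u_{n}$ vanishes on the $i$th halo. From \eqref{un},
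\[
u_{n+1}=F_{n+1}-F_{n}-\sum_{j<n}(\kappa_{j}^{n+1}-\kappa_{j}^{n})(u_{j}-v_{j})+(1-\kappa_{n}^{n+1})(u_{n}-v_{n}).
\]
So on each of our halos, $u_{n}$ vanishes for all large $n$. Hence $\sum\widetilde{v}_{n}$ converges uniformly on each $W_{i}$, and $g=\sum v_{n}$ is analytic on $U$.

Finally, fix $x\in U$. For large $n$ we have $u_{n}(x)=0$, $F_{n}(x)=f(x)$, and $\kappa_{j}^{n}(x)=\kappa_{j}(x)$ for all $j$. Letting $n\to\infty$ in \eqref{un} gives $f-g=\sum h_{j}$ on $U$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use two facts from \cite[Chapter II]{DGZ}. A separable space with a $C^{1}$ bump has a separable dual. If $X^{\ast}$ is separable, then for each $\eta>0$ there is a norm $|\cdot|$, of class $C^{1}$ away from $0$, with $\|\cdot\|\leq|\cdot|\leq(1+\eta)\|\cdot\|$.

(i)$\Rightarrow$(ii). Let $d$ be analytic and separating, and let $\alpha$ be its infimum on the unit sphere. Take a smooth $\theta$ with $\theta(d(0))=1$ which vanishes on a neighbourhood of $[\alpha,\infty)$. The function equal to $\theta\circ d$ on $B_{1}(0)$ and to $0$ elsewhere is a bump, and it vanishes near each point of the sphere. By Taylor expansion of $d$ and Weierstrass approximation of $\theta$, it is locally a uniform limit of polynomials.

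(ii)$\Rightarrow$(iii). By Lemma \ref{stationary}, some stationary sequence in $\Pol$ converges to a wall. By Proposition \ref{key}(A), $\Ploc(X)$ contains a Lipschitz wall. In particular $X^{\ast}$ is separable. Lemmas \ref{moulis} and \ref{analytic}, applied to $2f$, give (iii) in the form $|f-g|+\|f'-g'\|\leq1$.

We pass to a continuous $\varepsilon$ by rescaling, as in \cite{Wa}. Take a partition \eqref{partition} of Lipschitz functions, with $\varepsilon$ bounded away from $0$ on each ball. For sufficiently small $\lambda_{j}>0$, the function $s=\sum\lambda_{j}\chi_{j}$ satisfies $0<s\leq1$ and $2s+\|s'\|<\varepsilon$ on $U$. Approximating $1+1/s$, we find an analytic $M$ with $M\geq1/s$ and $\|M'\|\leq\|s'\|/s^{2}+1$. Therefore
\[
1/M+\|(1/M)'\|\leq s+\|s'\|+s^{2}<\varepsilon.
\]
Choose an analytic $h$ with $|Mf-h|+\|(Mf-h)'\|\leq1$, and put $g=h/M$.

(iii)$\Rightarrow$(iv). With $|\cdot|$ as above, the functions $N(x)=(|x|^{2}+\theta^{2})^{1/2}-\theta$ satisfy the hypothesis of Lemma \ref{cones} for $\A=C^{1}(X)$ and $C=1+\eta$. So $f$ is a uniform limit of $C^{1}$ functions with Lipschitz constant at most $(1+\eta)^{2}\Lip(f)$. Take $\eta$ small, and apply (iii) to one of them.

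(iv)$\Rightarrow$(i). Approximate the norm to within $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
(i) A $C^{k}$ bump yields a $C^{k}$ wall by translation, dilation and composition with a smooth function. Apply Proposition \ref{key}(B) with $\A=C^{k}(X)$ and the modulus $\omega(t)+t$, obtaining a wall $b_{1}$. Since $b_{1}$ is bounded and $t\leq\omega(t)$ for small $t$, a small multiple of $1-b_{1}$ has modulus $\omega$.

(ii) Necessity is clear. For sufficiency, apply Lemma \ref{stationary} and Proposition \ref{key}(A) to the smooth class of $C^{k}$ functions that are Lipschitz on bounded sets.

(iii) Near each point, the given bump is a continuous function of finitely many linearly independent functionals. By the Weierstrass theorem, it is locally a uniform limit of $C^{\infty}$ functions of finitely many functionals. The latter form a smooth class to which Lemma \ref{stationary} and Proposition \ref{key}(A) apply.
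\end{proof}

\end{document}
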